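\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\De}{\mathrm{De}}
\newcommand{\dS}{{\partial\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{On the friction law of steady flows in loosely coiled pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Boundary layer theory predicts that the friction in a loosely coiled pipe, relative to a straight one, grows like the square root of the Dean number $\De$. Van Dyke's extension of the Stokes series predicts $\De^{1/4}$. For every steady solution of Dean's equations and every smooth cross-section, we prove that the normalized wall shear has root mean square at least $c\,\De^{2/7}$, and that the maximal shear rate is at least $c\,\De^{1/3}$. The friction ratio, which is the mean of the axial wall shear, is at least $c\,\De^{2/7}$ unless the secondary wall shear has peaks far higher than either theory suggests. Under upper bounds of boundary layer size it is at least $c\,\De^{1/2}$. The same estimates hold for the Navier--Stokes equations in a torus, up to the reciprocal of the curvature ratio.
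\end{abstract}

\section{Introduction}

The pressure drop needed to drive a given flow rate through a coiled pipe is a basic quantity in the design of heat exchangers and in the study of arterial flow. The centrifugal force creates a secondary motion, which carries fast fluid towards the wall and increases the resistance. Dean \cite{dean} showed that for a loose coil the steady flow depends on a single parameter $\De$, and computed the first correction to Poiseuille's law. The {\it friction ratio} compares the pressure gradients in the curved and in the straight pipe at equal flow rate. Its behaviour for large $\De$ is the subject of an old controversy, see \cite{berger}.\medskip

\noindent The boundary layer theories of Adler \cite{adler}, Barua \cite{barua} and It\=o \cite{ito} give a friction ratio of order $\De^{1/2}$, in agreement with the computations of Collins and Dennis \cite{collins}. In 1978, Van Dyke \cite{vandyke} extended Dean's series by computer, analyzed its singularities, and concluded that the growth is only $\De^{1/4}$. This paradox was examined experimentally in \cite{ram} and numerically in \cite{jayanti}. Later work with much longer series \cite{boshier} contradicts Van Dyke's extrapolation, but all of these arguments are formal or numerical. The question is complicated by the presence of several solution branches \cite{dennisng}.\medskip

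\noindent Few rigorous results are available. Galdi and Robertson \cite{galdirobertson} proved that steady solutions exist for all data and that their secondary motion does not vanish. Kumar \cite{kumar} bounded the friction factor from {\it above} by the background method. To decide between the two laws one needs a bound from {\it below}, and we know of no published lower bound that grows with $\De$.\medskip

\noindent Our purpose is to prove lower bounds with exponents larger than $\frac14$. We show, with no assumption on the solution, that the wall shear cannot obey the one-quarter law in the mean square sense. For the friction ratio itself we fall short of an unconditional statement. We exclude the one-quarter law for every family of flows whose secondary wall shear is $o(\De^{2/3})$; boundary layer theory predicts $\De^{1/2}$ for this quantity. We also show that the square root law, as a lower bound, follows from upper bounds of boundary layer size. No symmetry, vortex pattern or asymptotic expansion is assumed.\medskip

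\noindent The proof asks how the total centrifugal force is transmitted to the wall. For a steady Euler flow with square integrable gradient that vanishes on the wall, the pressure is constant on each component of the wall, by a lemma of Amick \cite{amick} and of Kapitanskii and Pileckas \cite{kap}. Such a flow cannot transmit a force, and we need a quantitative form of this fact. A cut-off in the distance to the wall produces a Reynolds stress that the energy estimate does not make small. We use instead two cut-offs that are nearly invariant under the flow. The first is a function of the stream function, a device that goes back to Batchelor's integration along closed streamlines \cite{batchelor}. The second solves the adjoint of the axial equation, with an absorption rate proportional to the axial shear. Duality then shows that it is small where the centrifugal torque acts. The probabilistic background is the interpretation of the axial velocity as a mean exit time, as in \cite{inrz}.\medskip

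\noindent Section 2 contains the equations, and Section 3 the notation and the energy estimates. The main results are stated and discussed in Section 4. The two cut-offs are constructed in Section 5, and the theorems are proved in Section 6. The appendix derives the form of the equations that we use.

\section{Governing equations}

Consider a toroidal pipe with centerline radius $R$, whose cross-section is $r_0\Sigma$. Here $\Sigma\subset\mathbb R^2$ is a bounded domain with smooth boundary and $\sup_\Sigma|x|=1$. The coordinate $x_1$ is parallel to the axis of the torus, and $x_2$ points away from it, with unit vector $a_2$. Set
$$\delta=\tfrac{r_0}{R}\in[0,\tfrac12],\qquad B=1+\delta x_2\in[\tfrac12,\tfrac32],\qquad \cA=\nabla\cdot(B\nabla\,\cdot\,).$$
Let $\nu$ be the kinematic viscosity. Following Dean, we measure the secondary velocity $u=(u_1,u_2)$ in units of $\nu/r_0$ and the axial velocity $w$ in units of $\nu/(r_0\sqrt\delta)$. Steady, fully developed flows satisfy
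\begin{equation}\label{NS}
\left\{\begin{array}{ll}
u\cdot\nabla u+\nabla\pi-\frac1B\cA u+\frac{\delta^2}{B^2}u_2\,a_2=\frac{w^2}{B}\,a_2&\quad\mbox{in }\Sigma,\\[2mm]
u\cdot\nabla w+\frac\delta B u_2w-\frac1B\cA w+\frac{\delta^2}{B^2}w=\frac GB&\quad\mbox{in }\Sigma,\\[2mm]
\nabla\cdot(Bu)=0&\quad\mbox{in }\Sigma,\\[2mm]
u=0,\quad w=0&\quad\mbox{on }\dS,
\end{array}\right.
\end{equation}
where the constant $G>0$ is the axial pressure gradient. For the formulation in these coordinates, see \cite{galdirobertson}, or \cite{arada} with $p=2$. The case $\delta=0$ of (\ref{NS}) is the system of {\it Dean's equations}. Weak solutions are smooth up to the boundary by the usual bootstrap argument, and {\it solution} always means smooth solution. The maximum principle, applied to $Bw$, gives $w>0$ in $\Sigma$.

We define the Dean number and the friction number by
$$\De=\frac1{|\Sigma|}\int_\Sigma w\,dx,\qquad N=\frac G{\De}.$$
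Thus $\De$ is $\sqrt\delta$ times the Reynolds number based on $r_0$ and on the mean axial speed. In a straight pipe, $N$ is a constant depending only on $\Sigma$, equal to $8$ for the unit disc. Hence {\it the friction ratio is $N$ divided by this constant}. The axial and the secondary wall shear, normalized by the mean speed in Dean's scaling, are
$$\tau_a=\frac{|\partial_nw|}{\De},\qquad \tau_s=\frac{|\partial_nu|}{\De}\qquad\mbox{on }\dS,$$
where $n$ is the outer normal.

\section{Notation and preliminary results}

\subsection{Functional setting}

We write $\|\cdot\|_p$, $\|\cdot\|_{k,p}$ and $\|\cdot\|_{p,\dS}$ for the norms of $L^p(\Sigma)$, $W^{k,p}(\Sigma)$ and $L^p(\dS)$. Integrals without a domain are taken over $\Sigma$. The letters $c$ and $C$ denote positive constants that depend only on $\Sigma$. In particular, they do not depend on $\delta$, on $G$ or on the solution.

Let $d$ be the distance to $\dS$. Besides the Poincar\'e and Sobolev inequalities, we use the following classical inequalities of Hardy, Ladyzhenskaya and Gagliardo--Nirenberg. For smooth $f$ vanishing on $\dS$,
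\begin{equation}\label{ineq}
\|f\|_{L^2(\{d<\rho\})}\le C\rho\|\nabla f\|_2,\qquad
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2,\qquad
\|f\|_\infty\le C\|f\|_{44}^{11/12}\|\nabla f\|_4^{1/12}.
\end{equation}
We also use the trace inequality and the $H^2$ estimate
\begin{equation}\label{trace}
\|f\|_{2,\dS}^2\le C\|f\|_2\|f\|_{1,2}\quad(f\in H^1),\qquad
\|f\|_{2,2}\le C\|\Delta f\|_2\quad(f\in H^2\cap H^1_0).
\end{equation}
For $0<\rho\le\rho_\Sigma$, with $\rho_\Sigma$ small, let $\kappa_\rho$ be a smooth function with values in $[0,1]$ that equals $1$ near $\dS$, vanishes for $d\ge\rho$, and satisfies $|\nabla^j\kappa_\rho|\le C\rho^{-j}$ for $j=1,2$.

\subsection{The rescaled system}

Given a solution of (\ref{NS}), set
$$\eps=\frac1{\De},\qquad v=\eps u,\qquad \theta=\eps Bw,\qquad \omega=\partial_1v_2-\partial_2v_1,\qquad \zeta=\frac\omega B,\qquad b=Bv+2\eps\delta a_2 .$$
Then $\nabla\cdot b=0$ and $\int\theta/B=|\Sigma|$. On $\dS$ we have $\nabla v=\partial_nv\otimes n$ and $\nabla\cdot v=0$, so that $|\omega|=\tau_s$. With $q=\eps^2\pi$, the equations become (see Appendix A)
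\begin{align}
v\cdot\nabla v+\nabla q-\tfrac\eps B\cA v+\tfrac{\eps\delta^2}{B^2}v_2\,a_2&=B^{-3}\theta^2a_2,\label{eqv}\\
b\cdot\nabla\theta-\eps\cA\theta&=\eps NB,\label{eqth}\\
b\cdot\nabla\zeta-\eps\cA\zeta&=B^{-3}\partial_1(\theta^2)+4\eps\delta\,\partial_2\zeta.\label{eqz}
\end{align}
We introduce the operator $\cL=b\cdot\nabla+\eps\cA$. For $f\in H^2$ and $\varphi\in H^2\cap H_0^1$, Green's formula reads
\begin{equation}\label{green}
\int(b\cdot\nabla f-\eps\cA f)\,\varphi=-\int f\,\cL\varphi+\eps\int_\dS Bf\,\partial_n\varphi .
\end{equation}

\begin{lemma}\label{energy}
Every solution satisfies
\begin{align}
&c\le N\le C\|\tau_a\|_{1,\dS},\label{Nlow}\\
&\|\nabla\theta\|_2^2+\|\nabla v\|_2^2\le CN,\label{en}\\
&\int_{\{\theta\le t\}}|\nabla\theta|^2\le CNt\qquad\mbox{for all }t>0.\label{trunc}
\end{align}
\end{lemma}
{\bf Proof.} Multiplying (\ref{eqth}) by $\theta$ and by $\min(\theta,t)$, we obtain
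$$\int B|\nabla\theta|^2=N\int B\theta\le CN,\qquad \int_{\{\theta\le t\}}B|\nabla\theta|^2=N\int B\min(\theta,t)\le CNt .$$
Since $|\Sigma|=\int\theta/B\le C\|\nabla\theta\|_2$, it follows that $N\ge c$. Integrating (\ref{eqth}) gives $N\int B=-\int_\dS B\,\partial_n\theta$, which completes (\ref{Nlow}).

Let $h(x_2)=\int_0^{x_2}(1+\delta s)^{-3}ds$. We multiply (\ref{eqv}) by the solenoidal field $Bv$ and then use (\ref{eqth}):
$$\eps\int B|\nabla v|^2\le\int\theta^2\,Bv\cdot\nabla h=-2\int h\theta\,Bv\cdot\nabla\theta=-2\eps\int h\theta\,(\cA\theta-2\delta\partial_2\theta+NB).$$
After an integration by parts, the right-hand side is at most $C\eps(\|\nabla\theta\|_2^2+N)\le C\eps N$.\fin

\begin{lemma}\label{sup}
If $\eps\le1$, then $\|v\|_\infty\le C\eps^{-1/12}N^{13/24}$.
\end{lemma}
{\bf Proof.} Regard (\ref{eqv}) as a Stokes system with $\nabla\cdot v=-\delta v_2/B$. For a smooth solution of $-\Delta v+\nabla p=f$ vanishing on $\dS$, one has
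$$\|v\|_{2,4/3}\le C\big(\|f\|_{4/3}+\|\nabla\cdot v\|_{1,4/3}+\|v\|_{4/3}\big),$$
see \cite[Chapter I, Proposition 2.2]{temam}. By (\ref{Nlow}) and (\ref{en}), it follows that
$$\|\nabla v\|_4\le C\|v\|_{2,4/3}\le C\eps^{-1}\big(\|v\|_4\|\nabla v\|_2+\|\theta\|_{8/3}^2\big)+C\|\nabla v\|_2\le C\eps^{-1}N .$$
Since $\|v\|_{44}\le CN^{1/2}$, the last inequality in (\ref{ineq}) gives the result.\fin

\begin{remark}\rm
The Dean number tends to infinity with $G$. Indeed, multiplying (\ref{eqth}) by $1-\kappa_\rho$ and using (\ref{ineq}) and (\ref{en}), we find $\eps N\le C\rho N+C\eps(N/\rho)^{1/2}$ for small $\rho$. The choice $\rho=c\min(1,\eps)$ gives $N\le C\max(1,\De)$, that is, $G\le C\max(\De,\De^2)$.
\end{remark}

\section{Statement of the main results}

In this section, $(u,w)$ is any solution of (\ref{NS}) with $\De\ge1$. We use the convention $1/0=+\infty$, so that the terms $\delta^{-1}$ disappear for Dean's equations. The first result is unconditional.

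\begin{theorem}\label{main1}
The wall shear and the maximal shear rate satisfy
\begin{align}
\|\tau_a\|_{2,\dS}+\|\tau_s\|_{2,\dS}&\ge c\min\big\{\De^{2/7},\,\delta^{-1}\big\},\label{rms}\\
\frac{\|\nabla u\|_\infty+\|\nabla w\|_\infty}{\De}&\ge c\min\big\{\De^{1/3},\,\delta^{-1}\big\}.\label{peak}
\end{align}
\end{theorem}
Both exponents exceed $\frac14$. Hence no branch of solutions of Dean's equations has a wall shear of order $\De^{1/4}$ in $L^2(\dS)$, or a velocity that varies only over lengths of order $\De^{-1/4}$.

The next result concerns the friction ratio.

\begin{theorem}\label{main2}
The friction number satisfies
$$N\ge c\min\big\{\De^{2/7},\,\delta^{-1},\,X\big\},\qquad
X=\max\left\{\Big(\frac{\De}{\|\tau_s\|_{2,\dS}^2}\Big)^{2/3},\ \Big(\frac{\De}{\|\tau_s\|_{\infty,\dS}}\Big)^{3/4}\right\}.$$
\end{theorem}
Substituting bounds for $\tau_s$ gives the following consequence.

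\begin{corollary}\label{cor}
Consider a sequence of solutions of Dean's equations with $\De\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\|\tau_s\|_{\infty,\dS}=o(\De^{2/3})$ or $\|\tau_s\|_{2,\dS}=o(\De^{5/16})$, then $N/\De^{1/4}\to\infty$.
\item[\rm(ii)] If $\|\tau_s\|_{\infty,\dS}=O(\De^{13/21})$, then $\liminf N/\De^{2/7}>0$.
\end{itemize}
\end{corollary}
Thus a flow obeying Van Dyke's law would need a secondary wall shear with peaks of order $\De^{2/3}$. These are higher than the value $\De^{1/2}$ of boundary layer theory, although its mean axial shear would be far lower.

In the formal boundary layer picture, $u$ and $w$ are of order $\De$ and vary across a wall layer of thickness $\De^{-1/2}$. The hypotheses of the last theorem retain only the upper bounds suggested by this picture.

\begin{theorem}\label{main3}
Assume that, for some $A\ge1$,
$$\|u\|_\infty+\|\nabla u\|_1+\|\nabla w\|_1\le A\,\De,\qquad \|\tau_s\|_{\infty,\dS}\le A\,\De^{1/2}.$$
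Then $N\ge c_A\min\{\De^{1/2},\delta^{-1}\}$, where $c_A>0$ depends only on $\Sigma$ and $A$.
\end{theorem}

\begin{remark}\rm
We do not prove that the hypotheses of Corollary \ref{cor} or of Theorem \ref{main3} hold along a particular branch. Whether $N/\De^{1/4}\to\infty$ for {\it all} solutions of Dean's equations remains open. In the proof of Theorem \ref{main2}, the only term that is not estimated through $N$ and $\De$ alone is the boundary integral $I_3$ of Proposition \ref{balance}.
\end{remark}

\section{Two cut-off functions}

From now on $\eps\le1$. By (\ref{Nlow}), we may use $N^r\le CN^s$ for fixed exponents $r\le s$.

\subsection{The adjoint problem}

For a constant $\alpha\in(0,1]$ to be fixed below, set
$$t=\alpha N^{-1/3},\qquad \lambda=\alpha^{-1}N\,|\nabla\theta|\,{\bf 1}_{\{\theta>t\}} .$$
The function $\lambda$ is bounded and nonnegative. By \cite[Theorems 9.1 and 9.15]{gt}, the problem
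\begin{equation}\label{adj}
\cL z=\eps\lambda z\quad\mbox{in }\Sigma,\qquad z=1\quad\mbox{on }\dS
\end{equation}
has a unique solution, which belongs to $W^{2,p}(\Sigma)$ for all $p<\infty$ and satisfies $0\le z\le1$. In particular, $z\in C^1(\overline\Sigma)$ and $\partial_nz\ge0$ on $\dS$. Put $K=\int\lambda z$.

\begin{lemma}\label{lemz}
The constant $\alpha$ can be chosen, depending only on $\Sigma$, so that
\begin{equation}\label{small}
\int\theta\,|\nabla\theta|\,z\le\frac{|\Sigma|}{48}.
\end{equation}
With this choice,
\begin{equation}\label{K}
\|\lambda\|_2\le CN^{3/2},\qquad \|\nabla z\|_2^2+\int_\dS\partial_nz\le CK,\qquad K\le C\min\big\{N^{4/3},\,N\|\nabla\theta\|_1\big\}.
\end{equation}
\end{lemma}
{\bf Proof.} Take $f=\theta$ and $\varphi=1-z$ in (\ref{green}). By (\ref{eqth}) and (\ref{adj}), we obtain the duality identity
\begin{equation}\label{dual}
\int\lambda\theta z=N\int B(1-z)\le\tfrac32|\Sigma|N .
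\end{equation}
Together with (\ref{trunc}), it gives
$$\int\theta|\nabla\theta|z\le\frac\alpha N\int\lambda\theta z+t\int_{\{\theta\le t\}}|\nabla\theta|\le C\alpha+Ct^{3/2}N^{1/2}\le C\alpha,$$
with $C$ independent of $\alpha$. We fix $\alpha$ so that (\ref{small}) holds.

The bound on $\lambda$ follows from (\ref{en}). Integrating (\ref{adj}), first as it stands and then against $1-z$, yields
$$\int_\dS B\,\partial_nz=K,\qquad \int B|\nabla z|^2=\int\lambda z(1-z)\le K .$$
Finally, $K\le\int\lambda\le CN\|\nabla\theta\|_1$. Since $\lambda$ vanishes where $\theta\le t$, (\ref{dual}) also gives $K\le CN/t\le CN^{4/3}$.\fin

The next estimate uses the no-slip condition, which makes the drift small in a thin layer along the wall.

\begin{lemma}\label{lemflux}
If $\eps N^{7/2}\le1$, then $\|\partial_nz\|_{2,\dS}^2\le C\eps^{-1}N^{3/2}$.
\end{lemma}
{\bf Proof.} Let $Z=1-z\in H^2\cap H_0^1$, so that $0\le Z\le1$ and
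\begin{equation}\label{eqZ}
B\Delta Z=-\eps^{-1}Bv\cdot\nabla Z-3\delta\,\partial_2Z-\lambda z .
\end{equation}
Set $\rho=\rho_0\eps N^{-1/6}$, where $\rho_0$ depends only on $\Sigma$ and ensures $\rho\le\rho_\Sigma$. Write
$$\kappa=\kappa_\rho,\qquad H=\eps^{-1}N^{5/6},\qquad Y=\|\kappa^2\nabla^2Z\|_2 .$$
By (\ref{K}) and the assumption,
\begin{equation}\label{H}
\rho^{-1}\|\nabla Z\|_2+\|\lambda\|_2\le CH .
\end{equation}
We apply the $H^2$ estimate in (\ref{trace}) to $\kappa^2Z$. The terms containing derivatives of $\kappa$ are bounded by $C\rho^{-1}\|\nabla Z\|_2$, thanks to Hardy's inequality. Hence (\ref{eqZ}) and (\ref{H}) give
\begin{equation}\label{Y}
Y\le C\eps^{-1}\|\kappa v\|_4\|\kappa\nabla Z\|_4+CH .
\end{equation}
By (\ref{ineq}) and (\ref{en}),
$$\|\kappa v\|_4^2\le C\|\kappa v\|_2\|\nabla(\kappa v)\|_2\le C\rho N\le C\eps^2H .$$
Since $Z$ is bounded by $1$ and vanishes on $\dS$,
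$$\|\kappa\nabla Z\|_4^4=-\int Z\,\nabla\cdot\big(\kappa^4|\nabla Z|^2\nabla Z\big)\le C\|\kappa\nabla Z\|_4^2\big(Y+\rho^{-1}\|\nabla Z\|_2\big).$$
Thus (\ref{Y}) becomes $Y\le CH^{1/2}(Y+H)^{1/2}+CH$, and therefore $Y\le CH$. The trace inequality for $\kappa^2\nabla Z$ now gives
$$\|\partial_nz\|_{2,\dS}^2\le C\|\nabla Z\|_2\,H\le CN^{2/3}H=C\eps^{-1}N^{3/2}.$$
\fin

\subsection{The streamlines close to the wall}

The field $Bv$ is solenoidal and vanishes on $\dS$. Hence there is a single-valued stream function $\psi$ with $Bv=(-\partial_2\psi,\partial_1\psi)$. It satisfies
\begin{equation}\label{psi}
|\nabla\psi|=B|v|,\qquad |\nabla^2\psi|\le C(|v|+|\nabla v|),
\end{equation}
and it takes constant values $c_1,\dots,c_k$ on the components of $\dS$. For $\eta>0$, define
$$J_\eta=\bigcup_{j=1}^k[c_j-\eta,c_j+\eta],\qquad \Sigma_\eta=\{x\in\Sigma\mid\psi(x)\in J_\eta\},\qquad M=1+\|\nabla v\|_1 .$$
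Note that $M\le CN^{1/2}$ by (\ref{en}). The set $\Sigma_\eta$ need not be thin, but it carries little kinetic energy.

\begin{lemma}\label{lemslow}
For every $\eta>0$,
$$\int_{\Sigma_\eta}|v|^2\le C\eta M,\qquad \int_{\Sigma_\eta}|v|^4\le C\eta N^{3/2}.$$
\end{lemma}
{\bf Proof.} Let $T(s)=\int_0^s{\bf 1}_{J_\eta}$, so that $|T|\le2k\eta$. Since $\nabla\psi=0$ on $\dS$, for $r=0$ and $r=2$ we have
$$\int_{\Sigma_\eta}|\nabla\psi|^{r+2}=-\int T(\psi)\,\nabla\cdot\big(|\nabla\psi|^r\nabla\psi\big)\le C\eta\int|v|^r\big(|v|+|\nabla v|\big).$$
For $r=0$ the last integral is at most $CM$. For $r=2$ it is at most $C\|v\|_4^2\|\nabla v\|_2\le CN^{3/2}$.\fin

Fix a smooth function $\gamma:\mathbb R\to[0,1]$, equal to $1$ near $0$ and supported in $(-1,1)$. The second cut-off is $g(\psi)$, where
$$g(s)=1-\prod_{j=1}^k\Big(1-\gamma\big(\tfrac{s-c_j}\eta\big)\Big).$$
It equals $1$ near $\dS$, vanishes outside $\Sigma_\eta$, and satisfies $v\cdot\nabla g(\psi)=0$. Moreover, $|g'|\le C\eta^{-1}$ and $|g''|\le C\eta^{-2}$.

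\section{Proofs of the main results}

\subsection{The balance of forces}

The three theorems follow from a single inequality.

\begin{proposition}\label{balance}
There is a constant $\beta>0$, depending only on $\Sigma$, such that with $\eta=\beta/(NM)$ we have
\begin{equation}\label{master}
1\le C\big(\delta N+\eps N^2M+I_1+I_2+I_3\big),
\end{equation}
where
$$I_1=\eps N^2M^2\int_{\Sigma_\eta}|\omega||v|^2,\qquad
I_2=\eps NM\int_{\Sigma_\eta}|\omega||v||\nabla z|,\qquad
I_3=\eps\int_\dS\tau_s\,\partial_nz .$$
\end{proposition}
{\bf Proof.} We proceed in three steps.\smallskip

\noindent{\it Step 1. An identity.} Let $\eta>0$ and set
$$F=x_1\,g(\psi),\qquad \varphi=x_1-Fz .$$
Then $\varphi\in H^2\cap H^1_0$ and $\partial_n\varphi=-x_1\partial_nz$ on $\dS$. Since $B$ does not depend on $x_1$, we have $\cL x_1=Bv_1$ and
$$\int B^{-3}x_1\,\partial_1(\theta^2)=-\int B^{-3}\theta^2 .$$
We multiply (\ref{eqz}) by $\varphi$ and use (\ref{green}) with $f=\zeta$. This gives
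\begin{align}
\int B^{-3}\theta^2={}&-\int B^{-3}Fz\,\partial_1(\theta^2)+\int\omega v_1-\int\zeta\,\cL(Fz)\nonumber\\
&+4\eps\delta\int\zeta\,\partial_2(Fz)+\eps\int_\dS x_1\,\omega\,\partial_nz .\label{ident}
\end{align}

\noindent{\it Step 2. The centrifugal and inertial terms.} As $\int\theta/B=|\Sigma|$, the Cauchy--Schwarz inequality shows that
$$\int B^{-3}\theta^2\ge\tfrac23\int(\theta/B)^2\ge\tfrac23|\Sigma| .$$
By (\ref{small}), $|F|\le1$ and $B^{-3}\le8$,
$$\Big|\int B^{-3}Fz\,\partial_1(\theta^2)\Big|\le16\int\theta|\nabla\theta|z\le\tfrac13|\Sigma| .$$
Integrating by parts and using $\partial_1v_1=-\partial_2v_2-\delta v_2/B$, we also find
$$\int\omega v_1=-\int v_2\,\partial_1v_1=\delta\int\frac{v_2^2}B\le C\delta N .$$

\noindent{\it Step 3. The remaining terms.} By (\ref{adj}) and $v\cdot\nabla g(\psi)=0$,
$$\cL(Fz)=Bv_1\,g(\psi)\,z+\eps\lambda Fz+\eps z\,(2\delta\partial_2F+\cA F)+2\eps B\,\nabla F\cdot\nabla z .$$
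Only the first term lacks a factor $\eps$, and it is supported in $\Sigma_\eta$. In view of (\ref{psi}),
$$|\nabla F|\le C\Big(1+\frac{|v|}\eta\Big){\bf 1}_{\Sigma_\eta},\qquad
|\cA F|\le C\Big(1+\frac{|v|+|\nabla v|}\eta+\frac{|v|^2}{\eta^2}\Big){\bf 1}_{\Sigma_\eta}.$$
Inserting these bounds and those of Step 2 into (\ref{ident}), we obtain
\begin{align*}
\tfrac13|\Sigma|\le{}&C\delta N+C\int_{\Sigma_\eta}|\omega||v|+C\eps\int|\omega|\Big(1+\lambda+|\nabla z|+\frac{|v|+|\nabla v|}\eta\Big)\\
&+\frac{C\eps}{\eta^2}\int_{\Sigma_\eta}|\omega||v|^2+\frac{C\eps}\eta\int_{\Sigma_\eta}|\omega||v||\nabla z|+I_3 .
\end{align*}
By (\ref{en}) and Lemma \ref{lemslow}, the second term on the right is at most $C(N\eta M)^{1/2}$. We choose $\eta=\beta/(NM)$, with $\beta$ so small that this is at most $|\Sigma|/6$. By (\ref{en}) and (\ref{K}), the third term is at most $C\eps(N^2+N/\eta)\le C\eps N^2M$. The fourth and fifth terms are constant multiples of $I_1$ and $I_2$.\fin

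For this value of $\eta$, Lemma \ref{lemslow} reads
\begin{equation}\label{slow}
\int_{\Sigma_\eta}|v|^2\le\frac CN,\qquad \int_{\Sigma_\eta}|v|^4\le\frac{CN^{1/2}}M .
\end{equation}

\subsection{The lower bounds}

{\bf Proof of Theorem \ref{main2}.} If $\eps N^{7/2}>1$, then $N>\De^{2/7}$ and there is nothing to prove. Assume that $\eps N^{7/2}\le1$. Since $M\le CN^{1/2}$, we have $\eps N^2M\le C\eps N^{7/2}$. By (\ref{en}) and (\ref{slow}),
$$I_1\le C\eps N^2M^2\,N^{1/2}\Big(\frac{N^{1/2}}M\Big)^{1/2}=C\eps N^{11/4}M^{3/2}\le C\eps N^{7/2}.$$
By (\ref{en}), (\ref{K}) and Lemma \ref{sup},
$$I_2\le C\eps NM\,\|v\|_\infty N^{1/2}N^{2/3}\le C\eps^{11/12}N^{77/24}=C\big(\eps N^{7/2}\big)^{11/12}.$$
Thus (\ref{master}) yields
$$1\le C\Big(\delta N+\big(\eps N^{7/2}\big)^{11/12}+I_3\Big),$$
and one of the three terms is at least $c$. In the first case $N\ge c\,\delta^{-1}$, and in the second $N\ge c\,\De^{2/7}$. In the third case, Lemma \ref{lemflux} and (\ref{K}) give the two inequalities
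$$c\le I_3\le C\big(\eps N^{3/2}\big)^{1/2}\|\tau_s\|_{2,\dS},\qquad c\le I_3\le C\eps N^{4/3}\|\tau_s\|_{\infty,\dS}.$$
Together they say that $N\ge cX$.\fin

\noindent{\bf Proof of Theorem \ref{main1}.} Let $S$ denote the left-hand side of (\ref{rms}). By (\ref{Nlow}) we have $N\le CS$, so Theorem \ref{main2} gives
$$S\ge c\min\big\{\De^{2/7},\ \delta^{-1},\ (\De/S^2)^{2/3}\big\}.$$
If the minimum is attained by the last entry, then $S^{7/3}\ge c\,\De^{2/3}$. This proves (\ref{rms}).

Let $\Lambda$ denote the left-hand side of (\ref{peak}). Then $|\omega|\le C\Lambda$ on $\overline\Sigma$, and $c\le N\le C\Lambda$ by (\ref{Nlow}). Using (\ref{slow}), (\ref{K}) and $M\le CN^{1/2}$, we obtain
$$I_1\le C\eps NM^2\Lambda\le C\eps N^2\Lambda,\qquad
I_2\le C\eps NM\Lambda\,N^{-1/2}N^{2/3}\le C\eps N^{5/3}\Lambda,\qquad
I_3\le C\eps N^{4/3}\Lambda .$$
Hence (\ref{master}) gives $1\le C(\delta\Lambda+\eps\Lambda^3)$, which is (\ref{peak}).\fin

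\noindent{\bf Proof of Theorem \ref{main3}.} In this proof, the constants may also depend on $A$. The hypotheses give
$$\|v\|_\infty+M+\|\nabla\theta\|_1\le C,\qquad \tau_s\le C\eps^{-1/2}.$$
In particular, $K\le CN$ by (\ref{K}). Using (\ref{en}), (\ref{K}) and (\ref{slow}), we find
\begin{align*}
I_1&\le C\eps N^2\|\omega\|_2\|v\|_{L^2(\Sigma_\eta)}\le C\eps N^2,\\
I_2&\le C\eps N\|\omega\|_2\|\nabla z\|_2\le C\eps N^2,\\
I_3&\le C\eps^{1/2}K\le C\eps^{1/2}N .
\end{align*}
Therefore (\ref{master}) gives $1\le C(\delta N+\eps N^2+\eps^{1/2}N)$, and the conclusion follows.\fin

\appendix
\section{Derivation of the rescaled system}

Equation (\ref{eqv}) is $(\ref{NS})_1$ multiplied by $\eps^2$. For any smooth function $f$ we have $\cA f=B\Delta f+\delta\partial_2f$, and consequently
\begin{equation}\label{A1}
\cA(Bf)-2\delta\,\partial_2(Bf)=B\cA f-\delta^2f .
\end{equation}
Moreover, $u\cdot\nabla(Bw)=Bu\cdot\nabla w+\delta u_2w$. Multiplying $(\ref{NS})_2$ by $B^2$ and using (\ref{A1}) with $f=w$, we obtain
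$$(Bu+2\delta a_2)\cdot\nabla(Bw)-\cA(Bw)=GB .$$
This is (\ref{eqth}) after multiplication by $\eps^2$.

To derive (\ref{eqz}), we apply $\mathrm{curl}\,f=\partial_1f_2-\partial_2f_1$ to (\ref{eqv}). Since $\nabla\cdot v=-\delta v_2/B$,
$$\mathrm{curl}\,(v\cdot\nabla v)=v\cdot\nabla\omega-\tfrac\delta Bv_2\,\omega=Bv\cdot\nabla\zeta .$$
For the viscous terms,
$$\mathrm{curl}\Big(\Delta v+\tfrac\delta B\partial_2v-\tfrac{\delta^2}{B^2}v_2\,a_2\Big)=\Delta\omega+\tfrac\delta B\partial_2\omega-\tfrac{\delta^2}{B^2}\omega=\cA\zeta+2\delta\,\partial_2\zeta .$$
Hence
$$(Bv-2\eps\delta a_2)\cdot\nabla\zeta-\eps\cA\zeta=B^{-3}\partial_1(\theta^2),$$
which is (\ref{eqz}).

\end{document}
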